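\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[The symplectic McKay correspondence]{Failure of the McKay correspondence for crepant symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Betti numbers of a crepant symplectic resolution of an isolated singularity $\CC^3/G$ are not determined by $G$. The Euler characteristic, which equals $|G|$ for every crepant complex resolution, can be of order $\sqrt{|G|}$. For resolutions with a Hamiltonian action of a $2$-torus, we find its minimum up to a constant factor, and all the groups for which it must equal $|G|$.
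\end{abstract}

\maketitle

\section{Introduction}

The McKay correspondence computes the cohomology of a crepant resolution of $\CC^n/G$ in terms of the finite group $G<\SU(n)$. In its simplest form, predicted by Dixon, Harvey, Vafa and Witten \cite{DHVW}, it says that the Euler characteristic is the number of conjugacy classes of $G$. More precisely, $b_{2k}$ is the number of classes of age $k$. This was proved by Ito and Reid \cite{IR} for $n=3$, and by Batyrev \cite{Ba} in general. The orbifold side of the correspondence is the cohomology of Chen and Ruan \cite{CR}, which is defined for every symplectic orbifold.

Isolated singularities of symplectic orbifolds can be resolved \cite{CFM}, and it makes sense to ask that the resolution be crepant, that is, that the piece which replaces the singular point have $c_1=0$. Such a piece is a strong symplectic filling of $S^{2n-1}/G$ with vanishing first Chern class. Thus both sides of the correspondence belong to symplectic geometry, and the question arises whether they agree there.

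Several results point to a positive answer. For $n=2$, Ohta and Ono \cite{OO} proved that every minimal symplectic filling of $S^3/G$ is diffeomorphic to the minimal resolution. In higher dimensions, McLean and Ritter \cite{MR} proved the correspondence for isolated singularities by Floer theory. Their argument concerns complex resolutions, whose $\CC^*$-action is used to show that symplectic cohomology vanishes. Finally, for $n\ge3$ isolated quotient singularities are rigid, by a theorem of Schlessinger \cite{Sc}. Hence the desingularizations of different topology that Joyce \cite{Jo} obtains by deforming non-isolated singularities have no complex counterpart in the isolated case.

We prove that the answer is negative for $n=3$. A finite subgroup of $\SU(3)$ acting freely away from the origin is cyclic \cite{KN}. We write $G=\frac1r(a_1,a_2,a_3)$ for the group of order $r$ generated by $\diag(\zeta^{a_1},\zeta^{a_2},\zeta^{a_3})$, $\zeta=e^{2\pi i/r}$, and we do not distinguish conjugate groups. Define the \emph{width} of $G$ as the least integer $w$ for which there is a non-constant $G$-invariant monomial $z_i^az_j^b$ with $i\neq j$ and $0\le a,b\le w$.

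\begin{theorem}\label{thm:main}
Let $G<\SU(3)$ be a group of order $r>1$ and width $w$ which acts freely on $\CC^3-\{0\}$. Suppose that one of the following holds:
\begin{enumerate}
\item $c=r-2$, and $G$ is neither $\frac1r(1,1,r-2)$ nor $\frac17(1,2,4)$.
\item $c$ is an odd integer with $\frac{16r}{3w}\le c\le r$.
\end{enumerate}
Then $\CC^3/G$ has a simply connected crepant symplectic resolution $W$ with
$$
\chi(W)=c,\qquad b_2(W)=b_4(W)=\frac{c-1}{2},\qquad b_3(W)=0 .
$$
\end{theorem}

The McKay correspondence would give $\chi=r$ and $b_2=b_4=\frac{r-1}{2}$. For most groups of a large prime order, $w$ is comparable to $\sqrt r$, so that almost all of the predicted cohomology can be missing. We also obtain a closed Calabi--Yau orbifold with isolated singularities whose crepant symplectic resolutions have different Betti numbers.

The resolutions of Theorem \ref{thm:main} are \emph{equivariant}: the action of the maximal torus of $\SU(3)$ extends to a Hamiltonian action on them. Within this class, the list of exceptions in (1) is exact, and the range in (2) is optimal up to the constant.

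\begin{theorem}\label{thm:bounds}
Let $G$ be as in Theorem \ref{thm:main}, and let $W$ be an equivariant crepant symplectic resolution of $\CC^3/G$. Then
$$
\frac{r}{w}\le\chi(W)\le r .
$$
If $G$ is $\frac1r(1,1,r-2)$ or $\frac17(1,2,4)$, then $\chi(W)=r$.
\end{theorem}

We do not know whether Theorem \ref{thm:bounds} holds without the torus action, and we do not treat isolated singularities with $n\ge4$.

To prove Theorem \ref{thm:main} we build a toric crepant partial resolution with many nodes, using Delzant's construction \cite{De}, and we replace each node by a Lagrangian $3$-sphere. The second step is the symplectic conifold transition, studied by Smith, Thomas and Yau \cite{STY}. In this direction it is local and unobstructed, which is why the rigidity of the singularity plays no role. The description of such transitions by lattice polygons and affine geometry appears in the work of Gross \cite{Gr} and of Casta\~no-Bernard and Matessi \cite{CM}. For Theorem \ref{thm:bounds} we use Conway's topograph \cite{Co} and the duality between tropical curves and subdivisions \cite{Mi}.

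In section \ref{sec:prelim} we fix the definitions and attach a lattice triangle to $G$. Section \ref{sec:subdiv} deals with its subdivisions. Theorems \ref{thm:main} and \ref{thm:bounds} are proved in sections \ref{sec:resolution} and \ref{sec:equivariant}, and section \ref{sec:examples} contains examples.

\section{Isolated quotient singularities}\label{sec:prelim}

From now on $G$ is a diagonal subgroup of $\SU(3)$ of order $r>1$ acting freely on $\CC^3-\{0\}$.

\subsection{Symplectic resolutions}

\begin{definition}
A \emph{symplectic resolution} of $\CC^3/G$ is a connected symplectic manifold $W$ obtained by replacing a ball around the singular point with a compact manifold, the symplectic form being the standard one outside the ball. It is \emph{crepant} if $c_1(W)=0$.
\end{definition}

Rescaling makes the ball as small as we wish. By the equivariant Darboux theorem, $W$ can therefore be inserted in any neighborhood of an isolated point with isotropy $G$ of a symplectic $6$-orbifold.

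Consider the lattice
$$
N=\{v\in\RR^3 : \diag(e^{2\pi iv_1},e^{2\pi iv_2},e^{2\pi iv_3})\in G\}.
$$
The torus $\TT=\RR^3/N=\U(1)^3/G$ acts effectively on $\CC^3/G$. Since $G<\SU(3)$, the function $v_1+v_2+v_3$ is integral on $N$ and defines a character of $\TT$. Its kernel $T$ is the maximal torus of $\SU(3)$ divided by $G$. The integral lattice of $T$ is
$$
N_0=N\cap\{v_1+v_2+v_3=0\}.
$$
A resolution is \emph{equivariant} if the action of $T$ outside the ball extends to a Hamiltonian action on $W$.

\subsection{The junior triangle}

Let $\Delta$ be the triangle whose vertices are the standard basis vectors $e_1,e_2,e_3$, and put $A=\Delta\cap N$. Areas in the plane of $\Delta$ are measured so that $N_0$ has covolume $1$. As $N_0\cap\ZZ^3$ has index $r$ in $N_0$, the area of $\Delta$ is $r/2$. No element of $G-\{1\}$ has $1$ as an eigenvalue, so the vertices are the only points of $A$ on $\partial\Delta$. By Pick's formula, $r$ is odd and $\Delta$ has
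$$
g=\frac{r-1}{2}
$$
interior lattice points. A lattice triangle of area $1/2$ is called \emph{unimodular}. Its vertices form a basis of $N$.

The dual lattice $M=N^*\subset\ZZ^3$ consists of the exponents of the invariant Laurent monomials, and $N_0^*=M/\ZZ(1,1,1)$. The width of $\Delta$ with respect to $m\in N_0^*$ is
\begin{equation}\label{eq:width}
\wid(m)=\max_i m_i-\min_i m_i=\tfrac12\big(|m_1-m_2|+|m_2-m_3|+|m_3-m_1|\big).
\end{equation}
This is a norm. Choosing representatives with $\min_i m_i=0$, we see that its first minimum on $N_0^*$ is the width $w$ of $G$. Denote by $w'\ge w$ its second successive minimum.

\begin{lemma}\label{lem:minkowski}
There are affine lattice coordinates $(x,y)$ in the plane of $\Delta$ for which the widths of $\Delta$ are $w$ and $w'$. Moreover, $r\le ww'\le\frac43r$.
\end{lemma}
\begin{proof}
In rank two, the successive minima of any norm are attained by a basis. This gives the coordinates. A triangle inside a rectangle covers at most half of it, so $r\le ww'$. The unit ball of \eqref{eq:width} is a hexagon, of area $3$ with respect to the lattice $\ZZ^3/\ZZ(1,1,1)$, and hence of area $3/r$ with respect to $N_0^*$. Minkowski's second theorem gives $\frac3r\,ww'\le4$.
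\end{proof}

\section{Subdivisions of the junior triangle}\label{sec:subdiv}

A function $\varphi\colon A\to\RR$ induces a subdivision of $\Delta$, by projecting the lower faces of the convex hull of its graph. We look for subdivisions into unimodular triangles and as many parallelograms as possible.

\subsection{Subdivisions with prescribed squares}

Fix affine lattice coordinates $(x,y)$. By a \emph{square} we always mean a set $[a,a+1]\times[b,b+1]$ with $a,b\in\ZZ$. For a square $Q\subset\Delta$ and a function $\psi\colon A\to\RR$, put
$$
\ell_Q(\psi)=\psi(a,b)+\psi(a+1,b+1)-\psi(a+1,b)-\psi(a,b+1).
$$
The functionals $\ell_Q$ are linearly independent. Indeed, in a non-empty finite family of squares, the lexicographically largest vertex belongs to only one of them.

\begin{proposition}\label{prop:subdivision}
Let $\cS$ be any set of squares contained in $\Delta$. There is a function $\varphi\colon A\to\RR$, vanishing at $e_1,e_2,e_3$, whose subdivision consists of the squares of $\cS$ and $r-2|\cS|$ unimodular triangles.
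\end{proposition}
\begin{proof}
Start with $\varphi_0=x^2+\sqrt2\,y^2$. By strict convexity, every point of $A$ is a vertex of the subdivision, so a $2$-cell contains no lattice points other than its vertices. It has at most four of them, because among five lattice points two have an integral midpoint. If it has three, it is unimodular. If it has four, each diagonal cuts it into two unimodular triangles. Then the diagonals bisect each other, and the cell is a parallelogram of area $1$.

Let $u,v$ be the sides of such a parallelogram. As $\varphi_0$ agrees with an affine function on its vertices, we have $u_1v_1+\sqrt2\,u_2v_2=0$. Hence $u_1v_1=u_2v_2=0$, and the cell is a square. Conversely, every square in $\Delta$ is a cell, since
$$
(x-a)(x-a-1)+\sqrt2\,(y-b)(y-b-1)
$$
differs from $\varphi_0$ by an affine function, is non-negative on the lattice, and vanishes there only at the four vertices.

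Now choose $\psi$ with $\ell_Q(\psi)=0$ for $Q\in\cS$, and $\ell_Q(\psi)=1$ for the remaining squares in $\Delta$. For small $\delta>0$, the subdivision of $\varphi_0+\delta\psi$ is obtained by cutting each of the latter along a diagonal. Subtracting an affine function gives $\varphi$. The number of triangles follows by comparing areas.
\end{proof}

\subsection{Existence of squares}

\begin{lemma}\label{lem:many}
In the coordinates of Lemma \ref{lem:minkowski}, the number $k$ of squares contained in $\Delta$ satisfies
$$
r-2k\le 2(w+w')-3<\frac{16r}{3w}.
$$
\end{lemma}
\begin{proof}
A side of $\Delta$ is given by a primitive vector $(p,q)$, so it meets the interior of $|p|+|q|-1$ squares. The union of these squares is symmetric about the midpoint of the side, so at most half of its area lies in $\Delta$. Every square that overlaps $\Delta$ without being contained in it occurs in this way for some side. Hence $\frac r2-k$ is at most half the sum of $|p|+|q|-1$ over the three sides, and this sum is $2w+2w'-3$. The last inequality follows from $w\le w'\le\frac{4r}{3w}$.
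\end{proof}

\begin{lemma}\label{lem:one}
If $G$ is $\frac1r(1,1,r-2)$ or $\frac17(1,2,4)$, then $\Delta$ contains no lattice parallelogram. In all other cases it contains one of area $1$.
\end{lemma}
\begin{proof}
For $\frac1r(1,1,r-2)$, all points of $A$ except $e_1,e_2$ are collinear. A parallelogram would have $e_1e_2$ as a side or a diagonal, and would not fit in $\Delta$. For $\frac17(1,2,4)$, the set $A$ is given in suitable coordinates by
$$
(0,0),\ (1,0),\ (0,1),\ (2,0),\ (-1,2),\ (0,-1),
$$
and the fifteen sums of two distinct points are different.

Conversely, suppose that $\Delta$ contains no lattice parallelogram of area $1$, and fix a unimodular triangulation. If $uvp$ and $uvq$ are two of its triangles, define the integer $s(v,u)$ by
$$
(p-v)+(q-v)=-s(v,u)\,(u-v).
$$
Then $s(v,u)+s(u,v)=-2$, and $s(v,u)\ne-1$ by our assumption. For an interior vertex $v$, the numbers $s(v,\cdot)$ are the self-intersections of the invariant curves of the smooth compact toric surface whose fan is the star of $v$. By the classification of these surfaces \cite[\S2.5]{Fu}, they form a cyclic sequence $(1,1,1)$ or $(-j,0,j,0)$.

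If no two interior vertices are adjacent, then the star of an interior vertex is all of $\Delta$. Thus $r=3$ and $G=\frac13(1,1,1)$. Otherwise there are adjacent interior vertices $u,v$ with $s(v,u)=-j\le-2$. The neighbors of $v$ are $u,p,v',q$, where $v'=2v-u$. We distinguish two cases.

Suppose that $p$ and $q$ are both vertices of $\Delta$. If $v'$ is interior, then $s(v',v)=-j-2$, and the neighbors of $v'$ are $v,p,2v'-v,q$. Continuing in this way, we find the third vertex of $\Delta$ on the line $uv$. So there is an integral affine function taking the values $1,-1,0$ at the vertices of $\Delta$. After permuting the coordinates, $z_1z_2^{-1}$ is invariant, and $G=\frac1r(1,1,r-2)$.

Suppose instead that $p$, say, is interior. Then $s(p,v)=-2$, which forces $s(p,u)=s(p,v')=0$. Hence $s(u,p)=-2$ and $s(u,v)=0$. So $j=2$, and the situation is invariant under the cyclic permutation of $u,v,p$. The point $v'$ cannot be interior, since both $s(v',v)$ and $s(v',p)$ would be negative. By symmetry, the vertices of $\Delta$ are $2v-u$, $2p-v$ and $2u-p$. This triangle has area $7/2$, so $r=7$, and the only groups of order $7$ are $\frac17(1,1,5)$ and $\frac17(1,2,4)$.
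\end{proof}

\section{Resolution}\label{sec:resolution}

The goal of this section is the following statement.

\begin{theorem}\label{thm:squares}
Suppose that $\Delta$ contains a set $\cS$ of $k$ squares, for some affine lattice coordinates. Then $\CC^3/G$ has a simply connected equivariant crepant symplectic resolution $W$ with
$$
\chi(W)=r-2k,\qquad b_2(W)=b_4(W)=g-k,\qquad b_3(W)=0 .
$$
\end{theorem}

Theorem \ref{thm:main} follows from it. In case (1), use coordinates in which the parallelogram of Lemma \ref{lem:one} is a square. In case (2), Lemma \ref{lem:many} provides at least $\frac{r-c}2$ squares.

\subsection{A toric space with nodes}

Take $\varphi$ as in Proposition \ref{prop:subdivision}, and consider the polyhedron
$$
P=\{m\in\RR^3:\la m,n\ra+\varphi(n)\ge0\ \text{ for all } n\in A\}.
$$
For $m\in P$, the set of those $n$ for which equality holds is either empty or the vertex set of a cell of the subdivision.

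Let $K$ be the kernel of the homomorphism $\U(1)^A=\RR^A/\ZZ^A\to\TT$ given by $\theta\mapsto\sum_n\theta_n n$. The set
$$
Z=\{u\in\CC^A:\text{ there is } m\in P \text{ with } \pi|u_n|^2=\la m,n\ra+\varphi(n) \text{ for all } n\}
$$
is a level of the moment map of $K$. Let $X=Z/K$ be the reduced space. It has an action of $\TT$, with proper moment map $[u]\mapsto m$.

Let $I\subset A$ span $\RR^3$, and let $X_I\subset X$ be the open set where $u_n\ne0$ for all $n\notin I$. Since $\U(1)^I\to\TT$ is onto, we can use $K$ to make $u_n$ real and positive for all $n\notin I$. These coordinates are then determined by the others, and they do not contribute to the symplectic form. So $X_I$ is identified with an open subset of the reduction of $\CC^I$ by $K_I=K\cap\U(1)^I$. We need three instances of this.

\begin{enumerate}
\item If $I=\{e_1,e_2,e_3\}$, then $K_I=G$, and $X_I$ is the subset of $\CC^3/G$ where
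$$
\pi\big(n_1|z_1|^2+n_2|z_2|^2+n_3|z_3|^2\big)>-\varphi(n)\quad\text{for all } n\in A-I .
$$
These $n$ have positive entries. Hence $X$ and $\CC^3/G$ agree outside compact sets.

\item If $I$ is the vertex set of a triangle of the subdivision, then $K_I$ is trivial, and $X_I$ is a star-shaped neighborhood of $0$ in $\CC^3$. Here $T$ acts as the maximal torus of $\SU(3)$.

\item If $I$ is the vertex set of a square $Q\in\cS$, number it so that the first two vertices are opposite. Then $K_I$ is the circle with weights $(1,1,-1,-1)$. Since $\ell_Q(\varphi)=0$, the set $X_I$ is a neighborhood of the vertex of the cone
$$
C=\{u\in\CC^4:|u_1|^2+|u_2|^2=|u_3|^2+|u_4|^2\}/K_I .
$$
\end{enumerate}

The open sets of types (2) and (3) cover $X$. We call \emph{nodes} the $k$ vertices that appear in (3). Their complement $X^\circ$ is a connected symplectic manifold, and $K$ acts freely on the part of $Z$ over $X^\circ$.

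\subsection{Replacing the nodes by spheres}

The following model of the conifold transition is well known, see \cite{STY}. We include it in order to keep track of the torus action.

\begin{lemma}\label{lem:conifold}
The complement of the vertex in $C$ is symplectomorphic to the complement of the zero section in $T^*S^3$, in such a way that punctured neighborhoods correspond to each other. The action of $T$ becomes the cotangent lift of an action on $S^3$ without fixed points.
\end{lemma}
\begin{proof}
Put $a=(u_1,u_2)$ and $b=(\bar u_3,\bar u_4)$, so that $K_I$ acts on $(a,b)$ by scalars. The standard primitive of the symplectic form is
$$
\lambda=\tfrac12\Ima\la da,a\ra-\tfrac12\Ima\la db,b\ra .
$$
When $|a|=|b|\neq0$ there is a unique $U\in\SU(2)$ with $a=Ub$, and then
$$
\lambda=\tfrac12\Ima\la U^{-1}dU\,b,b\ra=h(b)(U^{-1}dU),
$$
where $h\colon\CC^2\to\mathfrak{su}(2)^*$ is the Hopf map $h(b)(\xi)=\frac12\Ima\la\xi b,b\ra$. This map induces a diffeomorphism from $(\CC^2-\{0\})/S^1$ onto $\mathfrak{su}(2)^*-\{0\}$. Thus $(U,h(b))$ identifies $\lambda$ with the canonical $1$-form of $T^*\SU(2)$.

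An element of $T$ is represented by $t\in\U(1)^4$ with $t_1t_2t_3t_4=1$. It acts on $a$ and $b$ by diagonal matrices $D$ and $D'$ of equal determinant. It preserves $\lambda$ and covers the map $U\mapsto DUD'^{-1}$, so it is the cotangent lift of this map. Taking $D\ne1$ and $D'=1$ shows that there are no fixed points.
\end{proof}

Define $W$ by adding to $X^\circ$ the zero section of $T^*S^3$ in place of each node. This is a symplectic resolution of $\CC^3/G$. The action of $T$ extends to $W$. So does its moment map, which near each sphere differs by a constant from that of the cotangent lift. Hence $W$ is equivariant.

\subsection{Topology of the resolution}

For $n\in A$, let $L_n\to X^\circ$ be the line bundle associated with the action of $K$ on the coordinate $u_n$. This coordinate is a section of $L_n$, which vanishes transversely along a submanifold $D_n$ of codimension $2$.

\begin{proposition}
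The manifold $W$ is simply connected, $c_1(W)=0$, and $\chi(W)=r-2k$.
\end{proposition}
\begin{proof}
As $r$ is odd, the subdivision has at least one triangle. The corresponding set $X_I$ is contractible, and it is obtained from $W$ by removing the spheres and some of the $D_n$. These have codimension at least $2$, so $\pi_1(W)=1$.

Since $X^\circ$ is a free symplectic reduction by a compact abelian group, its tangent bundle is stably isomorphic to $\bigoplus_nL_n$ as a complex bundle. If $\theta\in K$, then $\sum_n\theta_nn\in N$. Adding the three coordinates gives $\sum_n\theta_n\in\ZZ$. Thus $\bigotimes_nL_n$ is trivial, and $c_1(X^\circ)=0$. The spheres have codimension $3$, so the restriction $H^2(W,\ZZ)\to H^2(X^\circ,\ZZ)$ is injective, and $c_1(W)=0$.

Finally, $\chi(W)$ is the Euler characteristic of the fixed set of $T$. By the local models, this set has one point for each triangle.
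\end{proof}

\begin{proposition}
We have $b_2(W)=b_4(W)=g-k$ and $b_3(W)=0$.
\end{proposition}
\begin{proof}
We use rational coefficients. Let $X'\subset X^\circ$ be the set where at most one coordinate $u_n$ vanishes. Its complement has codimension $4$, so $H^i(X')=H^i(X^\circ)$ for $i\le2$. Each $D_n\cap X'$ lies over an open facet of $P$ and is connected. The rest of $X'$ is $\operatorname{int}(P)\times\TT$. This gives an exact sequence
$$
0\to H^1(\TT)\to\QQ^A\to H^2(X^\circ)\to H^2(\TT).
$$
The last map vanishes, because the orbit $\TT$ lies in a contractible set $X_I$. Hence $H^2(X^\circ)$ has dimension $|A|-3=g$, and it is spanned by the classes $c_1(L_n)$.

By the Thom isomorphism for the spheres, there is an exact sequence
$$
0\to H^2(W)\to H^2(X^\circ)\to\QQ^{\cS}.
$$
The last map is the evaluation, for each $Q\in\cS$, on a small $2$-sphere in a cotangent fiber. In the notation of Lemma \ref{lem:conifold}, we may take this sphere to be $\{a=b,\ |a|=\delta\}/K_I$. The degree of $L_n$ on it is, up to an overall sign, the weight of $K_I$ on $u_n$. Therefore $\sum_n\psi(n)c_1(L_n)$ is sent to $(\pm\ell_Q(\psi))_{Q\in\cS}$. The $\ell_Q$ are independent, so the map is onto, and $b_2(W)=g-k$.

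The manifold $W$ retracts onto a compact oriented manifold bounded by the rational homology sphere $S^5/G$. Duality gives $b_4=b_2$ and $b_5=b_1=0$. Then $r-2k=1+2(g-k)-b_3$, so $b_3=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:squares}.

\section{Equivariant resolutions}\label{sec:equivariant}

Now let $W$ be an arbitrary equivariant crepant symplectic resolution of $\CC^3/G$. The action of $T$ is effective, and its weights lie in $N_0^*$. Outside the ball, the points with infinite stabilizer are those of the three coordinate axes. The stabilizer of the first axis is the circle generated by the primitive vector $e_2-e_3\in N_0$, and similarly for the others.

\subsection{The graph of the action}

\begin{lemma}\label{lem:graph}
The action of $T$ on $W$ has exactly $\chi(W)$ fixed points, and the following holds:
\begin{enumerate}
\item The three weights at a fixed point add up to zero, and any two of them form a basis of $N_0^*$.
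\item For a weight $\alpha$ at $p$, the component through $p$ of the fixed set of $\ker\alpha$ is either a sphere, with weight $-\alpha$ at its other fixed point, or a plane.
\item There are three such planes, one for each axis. Their weights $\alpha_1,\alpha_2,\alpha_3$ satisfy
\begin{equation}\label{eq:legs}
\sum_{i=1}^3|\det(m,\alpha_i)|=2\wid(m)\qquad\text{for all } m\in N_0^*.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The equivariant first Chern class maps to zero in $H^2(W,\QQ)$. By the Serre spectral sequence, it is the image of some $\kappa\in H^2(BT,\QQ)=N_0^*\otimes\QQ$. At a point fixed by a circle of $T$, the sum of the weights of that circle is then the restriction of $\kappa$. On each axis the stabilizer has weights $0,1,-1$, so $\kappa=0$.

Thus the weights at a fixed point of $T$ add up to zero. They generate $N_0^*$, because the action is effective and $W$ is connected. This proves (1). In particular the fixed points are isolated. They lie in a compact set, so their number is $\chi(W)$.

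By (1), the component in (2) is a properly embedded symplectic surface. It carries a non-trivial circle action with a fixed point, so it is a sphere or a plane. A plane must contain the end of an axis, and only one, since the axes have different stabilizers. Conversely, the end of an axis lies in a $2$-dimensional component of the fixed set of its stabilizer. This surface has a single end, so a suitable component of the moment map is proper and bounded below on it. Its minimum is a fixed point of $T$.

Lastly, $\alpha_1$ is primitive and vanishes on the primitive vector $e_2-e_3$. Hence $|\det(m,\alpha_1)|=|m_2-m_3|$, and likewise for $\alpha_2,\alpha_3$. Now \eqref{eq:legs} follows from \eqref{eq:width}.
\end{proof}

Theorem \ref{thm:bounds} is the combination of the next two propositions.

\subsection{The lower bound}

A \emph{superbasis} of $N_0^*$ is a set $\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$ such that $\beta_1,\beta_2$ is a basis and $\beta_1+\beta_2+\beta_3=0$. Join two superbases by an edge if they share two of their three pairs. The resulting graph is a tree, and the superbases containing a given primitive vector form a connected subgraph \cite[First Lecture]{Co}.

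\begin{proposition}
We have $\chi(W)\ge w'+\frac{w-1}{2}\ge\frac rw$.
\end{proposition}
\begin{proof}
The weights at a fixed point $p$ define a vertex $\tau(p)$ of the tree. Let $p_i$ be the fixed point on the $i$-th plane, and let $o=\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$ be the median of $\tau(p_1),\tau(p_2),\tau(p_3)$. Consider the norm
$$
\|\alpha\|=\frac12\sum_{j=1}^3|\det(\beta_j,\alpha)|,
$$
which equals $1$ on the elements of $o$. Any two of the $\beta_j$ are independent, so at most one has width less than $w'$. By \eqref{eq:legs},
$$
\sum_{i=1}^3\|\alpha_i\|=\sum_{j=1}^3\wid(\beta_j)\ge w+2w'.
$$

Suppose that $\tau(p_i)\neq o$. Remove $o$ from the tree, and let $F_i$ be the set of fixed points $p$ such that $\tau(p)$ lies in the same component as $\tau(p_i)$. Since $o$ is the median, the sets $F_i$ are disjoint, and $p_j\notin F_i$ for $j\ne i$. Add all the weights at all the points of $F_i$. The total is zero, and the spheres with both fixed points in $F_i$ contribute nothing. Therefore $-\alpha_i$ is the sum of the weights of the spheres that join a point $p\in F_i$ to a point $q\notin F_i$. Such a weight belongs to $\tau(p)$ and to $\tau(q)$, and hence to $o$. As $\tau(p)\ne o$, at most two of the weights at $p$ belong to $o$. It follows that $\|\alpha_i\|\le2|F_i|$.

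If $\tau(p_i)=o$, then $\|\alpha_i\|=1$. There are at most three such indices, and if there is one, some fixed point lies in none of the sets $F_j$. In all cases
$$
w+2w'\le\sum_{i=1}^3\|\alpha_i\|\le2\chi(W)+1 .
$$
Finally, $w'\ge r/w$ by Lemma \ref{lem:minkowski}.
\end{proof}

\subsection{The upper bound}

We use the following facts from \cite[\S3]{Mi}. A \emph{tropical curve} in a plane is a finite union of segments and rays of rational slope, with positive integer multiplicities, such that at each vertex the outgoing primitive vectors, counted with multiplicity, add up to zero. Such a curve is dual to a subdivision of a lattice polygon into lattice polygons, one for each vertex. The sides of the cell dual to a vertex are annihilated by the edges at that vertex, and their lattice lengths are the multiplicities. The sides of the whole polygon correspond in the same way to the rays.

\begin{proposition}
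We have $\chi(W)\le r$, with equality if $G$ is $\frac1r(1,1,r-2)$ or $\frac17(1,2,4)$.
\end{proposition}
\begin{proof}
Let $\Phi\colon W\to N_0^*\otimes\RR$ be the moment map. It sends the sphere or plane of weight $\alpha$ through $p$ onto a segment or ray that leaves $\Phi(p)$ in the direction $\alpha$. By Lemma \ref{lem:graph}, these images form a tropical curve when counted with multiplicity. It has three rays of multiplicity one, in the directions $\alpha_i$. So the dual polygon is a translate of $\Delta$ or of $-\Delta$.

Near a vertex $y$, the curve is a sum of some straight lines and of one tripod for each fixed point in $\Phi^{-1}(y)$. If there are $\nu$ such fixed points, the cell dual to $y$ is a Minkowski sum of $\nu$ unimodular triangles and some lattice segments. Its area is at least $\nu/2$. Adding over all vertices gives $\chi(W)\le r$.

If the inequality is strict, some cell is not a single unimodular triangle. This cell contains a sum of two non-parallel lattice segments, which is a lattice parallelogram. For the groups in the statement, this contradicts Lemma \ref{lem:one}.
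\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Groups of prime order}

Let $r$ be an odd prime, and $G_a=\frac1r(1,a,-1-a)$ for $1\le a\le r-2$. An exponent $(m_1,m_2,0)$ is invariant if $m_1+am_2\equiv0$ modulo $r$. For an integer $t$ with $0\le t<r$ there are, up to sign, $\frac32t(t+1)\le3t^2$ non-zero such triples of width at most $t$, and each is invariant for at most one $a$. So, given $0<\varepsilon<1$, all but at most $3\varepsilon^2r$ of the groups $G_a$ have width greater than $\varepsilon\sqrt r$. For them, $\CC^3/G_a$ has a crepant symplectic resolution with
$$
\chi(W)<\frac{16}{3\varepsilon}\sqrt r ,
$$
by Lemma \ref{lem:many} and Theorem \ref{thm:squares}.

\subsection*{An explicit family}

Let $d\ge4$, $r=d^2-d+1$ and $G=\frac1r(1,d-1,-d)$. The monomials $z_1^dz_3$ and $z_1z_2^d$ are invariant. They define integral affine functions $x,y$, for which the vertices of $\Delta$ are $(d,1)$, $(0,d)$ and $(1,0)$. This triangle has area $r/2$, so $x,y$ are lattice coordinates. The interior lattice points are those with $x,y\ge1$ and $x+y\le d$, and they span $\frac12(d-2)(d-3)$ squares. By Theorem \ref{thm:squares}, every integer $b$ with
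$$
2d-3\le b\le\frac{d(d-1)}{2}
$$
is the second Betti number of a crepant symplectic resolution. Only the largest value occurs for complex resolutions. For $d=4$ we have $G=\frac1{13}(1,3,9)$, with resolutions of Euler characteristics $13$ and $11$.

\subsection*{A quotient of a quintic threefold}

Consider the smooth quintic
$$
V=\{x_1^4x_2+x_2^4x_3+x_3^4x_1+x_4^5+x_5^5=0\}\subset\CP^4,
$$
with the action of $\ZZ_{13}$ of weights $(1,9,3,0,0)$. The action preserves the Fubini--Study form. It also preserves the holomorphic volume form, since it has determinant $1$ and fixes the equation. It is free away from eight fixed points. Five of them lie on the line $x_1=x_2=x_3=0$ and have type $\frac1{13}(1,3,9)$. The other three are coordinate points, of type $\frac1{13}(1,1,11)$.

The orbifold $V/\ZZ_{13}$ has $b_2=1$, and its underlying space is simply connected because a generator of the group has fixed points. As $\chi(V)=-200$, its smooth part has Euler characteristic $(-200-8)/13=-16$. Its Chen--Ruan cohomology therefore has Euler characteristic $-16+8\cdot13=88$, and rank $1+8\cdot6=49$ in degree $2$.

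Fix $0\le j\le5$. Insert the resolution with $\chi=11$ at $j$ of the first five points, and the resolution of Theorem \ref{thm:squares} with $k=0$ at all the others. We obtain a closed symplectic manifold $Y_j$, which is simply connected by the Seifert--Van Kampen theorem. The first Chern class vanishes on each piece, and the links have $H^1(S^5/\ZZ_{13},\ZZ)=0$, so $c_1(Y_j)=0$ by the Mayer--Vietoris sequence. The same sequence with rational coefficients gives
$$
b_2(Y_j)=49-j,\qquad \chi(Y_j)=88-2j .
$$
Thus $Y_0,\dots,Y_5$ are crepant symplectic resolutions of the same Calabi--Yau orbifold, no two of them are homotopy equivalent, and only $Y_0$ has the Betti numbers of the Chen--Ruan cohomology.

\end{document}
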